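\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}
\def\cH{{\cal H}}
\def\cC{{\cal C}}
\def\cG{{\cal G}}
\def\E{{\rm e}}
\def\Re{{\rm Re}\,}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\bs{b\!\!\!/}
\def\bb{{\bf b}}
\def\Rt{\tilde{R}}
\def\om{\omega}

\title{Absence of an Induced Lorentz- and CPT-Violating Chern-Simons Term
in the Full Functional Integral of Lattice QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the axial vector term $\bar\psi\bs\gamma_5\psi$ neither induces nor
renormalizes a Chern-Simons term when the functional integral is performed over both the
fermion and the massless photon with a gauge-invariant lattice cutoff. The result is
nonperturbative in the charge, which must be small but finite. It is exact in $b_\mu$ for
$|\bb|<m$ and uniform in the volume, although the fermion determinant is complex.
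\end{abstract}

\maketitle

Colladay and Kosteleck\'y \cite{ck} asked whether the term $\bar\psi\bs\gamma_5\psi$, with
constant $b_\mu$, generates the Chern-Simons modification of electrodynamics \cite{cfj}.
Jackiw and Kosteleck\'y \cite{jk} found a finite answer that depends on how the calculation
is organized. Chung \cite{ch} studied the functional integral in an external field, to first
order in $b_\mu$. He showed that the coefficient contains an arbitrary constant $c$, which
enters through the definition of the axial current.

Later work went further in two directions. The one-loop coefficient was found to all orders
in $b_\mu$ \cite{pv,ch2}, and at one loop a lattice fixes the constant \cite{gr}. To all
orders in the charge, a gauge-invariant axial current induces no term \cite{cg,bo,dc}, and
the argument of Coleman and Hill \cite{cohi} excludes corrections beyond one loop \cite{br}.
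These all-order results concern formal power series. The closest nonperturbative results
known to us are the renormalization group analysis of ordinary QED with a large fermion mass
\cite{dh} and the non-renormalization of the axial anomaly with a massive photon \cite{ma}.

In this note we answer the question for the integral itself, with a dynamical massless
photon and no expansion in the charge or in $b_\mu$. There are two obstacles. The
determinant is complex when $\bb\neq0$, so inequalities for positive measures do not apply.
The field strength correlation decays as $|x|^{-4}$ and is not summable, so an ordinary
cluster expansion is not uniform in the volume. We avoid both by writing the weight as a
superposition of complex Gaussians and applying the Schwarz lemma.

We work on the Euclidean lattice $({\mathbb Z}/L{\mathbb Z})^4$, $L\ge3$, with unit spacing
and graph distance $d(x,y)$. The real link fields $A_\mu(x)$ in Landau gauge, with the
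constant mode removed, form a vector space $\cH$. We give it the scalar product
$(\cdot,\cdot)$ defined by
\[
\|A\|^2=\sum_y|\nabla A(y)|^2,\qquad
|\nabla A(y)|^2=\sum_{\mu,\nu}[A_\mu(y+\hat\nu)-A_\mu(y)]^2 ,
\]
so that the Maxwell action is $\frac12\|A\|^2$. The product is extended bilinearly to complex
vectors, and $k\otimes k$ is the operator $f\mapsto k(k,f)$. The Hermitian part of an
operator $Q$ is written $\Re Q$.

For a lattice path $\om$ of $|\om|$ steps, let $A(\om)=(J_\om,A)$ be the oriented sum of $A$
along it, and let $U_\om=\E^{ieA(\om)}$, with charge $0<e\le1$. A \emph{path operator} is a
kernel
\[
X(x,y)=\sum_{\om:x\to y}X_\om U_\om ,\qquad
[X]_q=\sum_{\om\ {\rm from}\ x}\|X_\om\|(1+|\om|)^q ,
\]
with translation-invariant $N\times N$ matrices $X_\om$ that do not depend on $A$ or $e$.
Composition of paths gives $[XX']_q\le[X]_q[X']_q$. The Dirac operator $D(A)$ may be any path
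operator built from a fixed finite set of paths and their translates, subject to two
conditions.

(i) \emph{Gap.} The momentum-space matrix of $D(0)$ has a positive definite Hermitian part at
every real momentum.

(ii) \emph{Charge conjugation.} $D(-A)^T=\cC D(A)\cC^{-1}$ for a constant matrix $\cC$.

The basic example is the Wilson operator, with Hermitian $\gamma$ matrices,
\begin{align*}
(D\psi)(x)={}&(m+4+b_0\gamma_4\gamma_5-i\,\bb\cdot\boldsymbol\gamma\,\gamma_5)\psi(x)\\
&-\tfrac12\sum_\mu\Bigl[(1-\gamma_\mu)\E^{ieA_\mu(x)}\psi(x+\hat\mu)
+(1+\gamma_\mu)\E^{-ieA_\mu(x-\hat\mu)}\psi(x-\hat\mu)\Bigr].
\end{align*}
Its Hermitian part at $A=0$ is
$m+\sum_\mu(1-\cos p_\mu)-i\,\bb\cdot\boldsymbol\gamma\,\gamma_5\ge m-|\bb|$. Thus (i) holds
for all $m>0$, all real $b_0$ and all $|\bb|<m$. Condition (ii) holds with
$\cC\gamma_\mu\cC^{-1}=-\gamma_\mu^T$. Several fermion species, improvement terms and
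covariantly point-split axial currents are allowed whenever they respect (i) and (ii).

To follow the fate of the constant of Ref.~\cite{ch}, we also insert by hand the
gauge-invariant Chern-Simons action
\[
S_\kappa(A)=\frac i2\sum_x\epsilon_{\alpha\beta\mu\nu}\,\kappa_\alpha A_\beta(x)
\nabla_\mu A_\nu(x+\hat\beta)\equiv\frac i2(A,YA).
\]
For real Euclidean $\kappa$, which includes every purely spatial Minkowski vector, $Y$ is a
real symmetric operator. The functional integral is
\begin{equation}
Z=\int_\cH dA\;\E^{-\frac12\|A\|^2-S_\kappa(A)}\det D(A). \label{Z}
\end{equation}
The exact propagator $G$ and self-energy $\Pi$ are defined by
\[
(f,Gf')=\langle(f,A)(f',A)\rangle,\qquad G^{-1}=1+iY+\Pi .
\]

\emph{Theorem.} For every $D$ obeying (i) and (ii) there are constants $e_0>0$ and $C$ such
that, for all $e\le e_0$, all $L$ and all real $\kappa$, the integral $Z$ is nonzero, $G$ is
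invertible, and $\|\Pi\|\le Ce^2$.

Since $\Pi$ commutes with translations, we can write
$(A,\Pi A)=\sum_p\tilde A_\mu(-p)\Pi_{\mu\nu}(p)\tilde A_\nu(p)$ with a unitary Fourier
transform. On transverse polarizations the theorem then says that
\begin{equation}
\|\Pi(p)\|\le Ce^2\,\hat p^2,\qquad \hat p^2=\sum_\mu4\sin^2(p_\mu/2), \label{main}
\end{equation}
for every $p\neq0$ and every volume. A Chern-Simons term is linear in $p$. Hence in any
infinite-volume limit its exact coefficient is the inserted $\kappa$, and for $\kappa=0$ it
vanishes. No analyticity at $p=0$ is assumed. In the proof, $C$ denotes constants that depend
only on $D$.

We begin by rewriting the determinant so that the gauge field enters through fluxes. By (i),
the principal logarithm of $D(0)$ is a smooth periodic function of momentum. Its kernel on
the torus is the periodization of its Fourier coefficients. It therefore decays faster than
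any power of $d(x,y)$, uniformly in $L$. Let $V_{xy}$ be the average of $U_\om$ over all
shortest paths from $x$ to $y$, and put
\[
\Xi(x,y)=-[\ln D(0)](x,y)\,V_{xy},\qquad M=\E^{\Xi/2}D\,\E^{\Xi/2}.
\]
Both are path operators, and $[M]_q$ is bounded uniformly in $L$ for each $q$. Since
$V_{xx}=1$, we have $\Tr\Xi=-\Tr\ln D(0)$ for every $A$. Since $V_{yx}(-A)=V_{xy}(A)$, both
$\Xi$ and $M$ obey (ii). Finally, $M=1$ at $A=0$, which means that
$\sum_{\om:x\to y}M_\om=\delta_{xy}$.

Choose a shortest path $\sigma_{xy}$ for each pair of sites. For $\om:x\to y$, let $\bar\om$
be the closed path that follows $\om$ and returns along $\sigma_{xy}$, so that
$|\bar\om|\le2|\om|$. With $R=M-1$ we obtain the exact identity
\begin{equation}
\det D(A)=\det D(0)\,\det(1+R),\qquad
R(x,y)=U_{\sigma_{xy}}\sum_{\om:x\to y}M_\om\bigl(U_{\bar\om}-1\bigr). \label{R}
\end{equation}
The kernel $R$ is small for weak fields but not for strong ones, so we cannot yet take a
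logarithm.

To deal with strong fields we need local measures of their size. Let $\rho_{xy}$ be
proportional to $(1+d(x,y))^{-5}$, with $\sum_y\rho_{xy}=1$. The normalizing factor is bounded
below uniformly in $L$. Define positive operators $B_x$, $T_x$ and a vector
$v_x(A)\in{\mathbb R}^{16L^4}$ by
\begin{gather*}
(A,B_xA)=\sum_y\rho_{xy}|\nabla A(y)|^2,\qquad
v_x(A)=(8N)^{-1/2}\bigl(\rho_{xy}\nabla A(y)\bigr)_y,\\
\tau_x=\tfrac12(A,T_xA)=\tfrac12|v_x(A)|^2 .
\end{gather*}
Each of the 16 components of $\nabla A(y)$ is a linear functional of norm at most one. Hence
\begin{equation}
\sum_xB_x=1,\qquad T_x\le\frac{B_x}{8N},\qquad \tr T_x\le\frac2N . \label{BT}
\end{equation}
For $k\in\cH$ put $|k|_x=(k,B_x^{-1}k)^{1/2}$. Then $\|k\|\le|k|_x$ and
$k\otimes k\le|k|_x^2B_x$. The triangle inequality for $d$ gives
$|k|_x\le(1+d(x,y))^{5/2}|k|_y$.

Every closed path $\om$ through $x$ satisfies
\begin{equation}
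|A(\om)|\le C(1+|\om|)^7|v_x(A)|,\qquad\text{and so}\qquad |J_\om|_x\le C(1+|\om|)^7 .
\label{loop}
\end{equation}
To see this, sum the bound $|\nabla A(y)|\le C(1+d(x,y))^5|v_x|$ along a shortest path, which
gives $|A_\mu(y)-A_\mu(x)|\le C(1+d(x,y))^6|v_x|$. If $\om$ does not wind around the torus,
the constants $A_\mu(x)$ cancel in $A(\om)$ and (\ref{loop}) follows. If it winds, then
$|\om|\ge L$. Because $A_\mu$ has zero mean, $|A_\mu(y)|\le C(1+L)^6|v_x|$ for all $y$, and
(\ref{loop}) follows again.

For a function $u(A)=\int d\nu(k)\,\E^{i(k,A)}$ on $\cH$, define the submultiplicative norm
\[
\|u\|_x=\int|d\nu(k)|\,(1+|k|_x)^8 .
\]
By (\ref{loop}) we may write $A(\om)=\xi\cdot v_x(A)$ with $|\xi|\le C(1+|\om|)^7$. If $g$ is
a standard Gaussian vector in ${\mathbb R}^{16L^4}$, then
${\bf E}[(\xi\cdot g)\E^{ig\cdot v}]=i(\xi\cdot v)\E^{-|v|^2/2}$. Therefore
\[
(U_\om-1)\,\E^{-\tau_x}=e\int_0^1dt\;
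{\bf E}\Bigl[(\xi\cdot g)\,\E^{\,ig\cdot v_x(A)+iteA(\om)}\Bigr].
\]
The functional $A\mapsto g\cdot v_x(A)$ has $|\cdot|_x$ norm at most
$(\sum_y\rho_{xy}|g_y|^2)^{1/2}$. The moments of this quantity are bounded uniformly in $L$,
by Jensen's inequality. The Cauchy-Schwarz inequality now gives
\begin{equation}
\|(U_\om-1)\,\E^{-\tau_x}\|_x\le Ce\,(1+|\om|)^{63}. \label{small}
\end{equation}

This suggests replacing $R$ by the damped kernel $\Rt(x,y)=\E^{-\tau_x}R(x,y)$. Let $z$ be a
diagonal matrix with one complex entry $z_x$ for each site, and suppose that
\[
|z_x|<r=\eta/e ,
\]
where $\eta\le1$ is a small constant depending only on $D$. The damping will be undone later
by substituting $z_x=\E^{\tau_x}$.

By (\ref{R}), $\tr(z\Rt)^n(x,x)$ is a sum over chains of paths $\om_j:x_{j-1}\to x_j$ with
$x_0=x_n=x$. Let $l=\sum_j|\om_j|$. The factors $U_\sigma$ combine into a single Wilson loop
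through $x$ of length at most $l$. If the $j$th factor of the form (\ref{small}) carries the
wave vector $k_j$, the total wave vector $k$ obeys
\[
1+|k|_x\le C(1+l)^7\prod_j\bigl(1+|k_j|_{x_{j-1}}\bigr),\qquad 1+l\le\prod_j(1+|\om_j|).
\]
Each step thus costs at most $Cer\|M_{\om_j}\|(1+|\om_j|)^{119}$. Since $[M]_{119}\le C$, we
find $\|\tr(z\Rt)^n(x,x)\|_x\le C(C\eta)^n$. For small $\eta$ the series for the logarithm and
for its derivative converge, and we have
\begin{equation}
\det(1+z\Rt)=\prod_x\E^{u_x(A)},\qquad \|u_x\|_x\le C\eta,\qquad
\Bigl\|\frac{\partial}{\partial z_x}\ln\det(1+z\Rt)\Bigr\|_x\le Ce . \label{u}
\end{equation}
The diagonal matrix $z\E^{-\tau}$ is even in $A$ and commutes with $\cC$. By (ii) and
cyclicity, each $\Tr(z\Rt)^n$ is then even in $A$. We may therefore replace each $u_x$ by its
even part.

We now need a way to bound averages with complex weights. A complex weight can act like a
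positive one on holomorphic functions \cite{we}, and this can be exploited one variable at a
time \cite{sa}. The following lemma combines that idea with an induction on ratios, of the
kind used to exclude zeros of partition functions \cite{ba}.

\emph{Lemma.} Let $\Omega_1,\dots,\Omega_n$ be open sets in finite-dimensional complex
spaces, each containing $0$. Let $\Phi$ be holomorphic and nowhere zero on their product, and
let $\mu_j$ be a finite complex measure on $\Omega_j$. Suppose that on a set carrying $\mu_j$
there are measurable functions $K_j(v)$ and $\theta_j(v)<1$ with these properties:

(a) $|\Phi(\dots,v,\dots)|\le K_j(v)|\Phi(\dots,0,\dots)|$, with $v$ and $0$ in the $j$th
place, for all values of the other variables;

(b) some holomorphic map of the unit disc into $\Omega_j$ sends $0$ to $0$ and a point of
modulus $\theta_j(v)$ to $v$;

(c) $\int|d\mu_j|\,K_jh_j\le\frac12$, where $h_j=(1+\theta_j)/(1-\theta_j)$.

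\noindent Let $\ell$ denote integration against $\prod_j(\delta_0+\mu_j)$. Then
$\ell(\Phi)\ne0$. Moreover, for every bounded holomorphic function $f$, scalar or matrix
valued, $\ell(\Phi f)/\ell(\Phi)$ lies in the closed convex hull of the values of $f$.

\emph{Proof.} Let $\ell_1$ integrate the first variable, call the others $w$, and put
$\Phi'=\ell_1(\Phi)$ and $\varepsilon=\int|d\mu_1|K_1\le\frac12$. By (a), $\Phi'$ is
holomorphic and $|\Phi'(w)|\ge(1-\varepsilon)|\Phi(0,w)|>0$. Suppose first that $f$ is scalar
and $\Re f\ge0$. The Schwarz lemma in its Borel-Carath\'eodory form, with (b), gives
\[
|f(v,w)-f(0,w)|\le(h_1(v)-1)\,\Re f(0,w).
\]
Hence $f'=\ell_1(\Phi f)/\Phi'$ satisfies
\[
|f'(w)-f(0,w)|\le\frac{\int|d\mu_1|K_1(h_1-1)}{1-\varepsilon}\,\Re f(0,w)\le\Re f(0,w),
\]
so that $\Re f'\ge0$. A closed convex set is an intersection of half-spaces. It follows that,
for general $f$, the holomorphic function $f'$ takes its values in the closed convex hull of
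those of $f$.

It remains to check that $\Phi'$ inherits (a). Fix $j>1$ and $v$, and apply what we have just
shown with the weight $\Phi(\dots,0,\dots)$ and the function
$f=\Phi(\dots,v,\dots)/\Phi(\dots,0,\dots)$, for which $|f|\le K_j(v)$. The result is
$|\Phi'(\dots,v,\dots)/\Phi'(\dots,0,\dots)|\le K_j(v)$, with the same constant. We can
therefore integrate the remaining variables in turn. $\square$

We use the lemma twice. The first application treats the damped determinant. As in the random
walk representation \cite{bfs}, we Fourier transform in the square of the field. Let $\chi$
be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $\lambda\ge0$
consider the function
\[
w\mapsto\chi\bigl((1+\lambda^2)w\bigr)\,\E^{-w/16}\cos(\lambda\sqrt w).
\]
The function $\cos\sqrt u$ is entire, and each of its derivatives is bounded on
$[-1,\infty)$. So the displayed function and its fourth derivative have $L^1$ norms at most
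$C(1+\lambda)^8$. Fourier inversion at $w=t^2$ gives, for all real $t$,
\begin{equation}
\cos\lambda t=\int dy\;m_\lambda(y)\,\E^{-\frac12(-\frac18+iy)t^2},\qquad
|m_\lambda(y)|\le\frac{C(1+\lambda)^8}{(1+|y|)^4}. \label{cos}
\end{equation}
Since $u_x$ is even, $\E^{u_x}-1=\int d\nu_x(k)\cos(k,A)$. Write $k=\lambda\hat k$ with
$|\hat k|_x=1$, choosing any such $\hat k$ if $k=0$, and use (\ref{cos}) with $t=(\hat k,A)$.
We obtain
\begin{equation}
\E^{u_x(A)}=1+\int d\mu_x(a)\,\E^{-\frac12(A,aA)}, \label{mix}
\end{equation}
where $\mu_x$ is the image of $d\nu_x(k)\,m_\lambda(y)\,dy$ under the map to
$a=\beta\,\hat k\otimes\hat k$, with $\beta=-\frac18+iy$.

Let $\Omega_x$ be the set of complex symmetric operators $a$ with $\Re a>-B_x/4$. Introduce
further parameters $s_x$ with $|s_x|<2N$, and set
\[
Q=1+iY+\sum_xs_xT_x+\sum_xa_x,\qquad \Phi_0(a)=\int_\cH dA\;\E^{-\frac12(A,QA)} .
\]
By (\ref{BT}), $\Re Q\ge\frac12$ whenever all $a_x\in\Omega_x$. Thus $\Phi_0$ is holomorphic
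and nonzero, and $\|Q^{-1}\|\le2$. If $a_x=\beta\,\hat k\otimes\hat k$, the formula for a
rank-one change of a determinant gives
\[
\bigl[\Phi_0(a)\big/\Phi_0(a)|_{a_x=0}\bigr]^2=1-\beta\,(\hat k,Q^{-1}\hat k).
\]
So (a) holds with $K=(1+2|\beta|)^{1/2}$. The half-plane $\Re\beta>-\frac14$ maps into
$\Omega_x$, and $\beta\mapsto\beta/(\beta+\frac12)$ identifies it with the unit disc. So (b)
holds, and on the line $\Re\beta=-\frac18$ we have
$h\le4/(1-\theta^2)=32|\beta+\frac12|^2$. Consequently $Kh\le C(1+|y|)^{5/2}$, and
(\ref{u}) and (\ref{cos}) give
\[
\int|d\mu_x|\,Kh\le C\|\E^{u_x}-1\|_x\le C\eta .
\]
For small $\eta$ this is (c). All the Gaussians are dominated by $\E^{-\|A\|^2/4}$, so the
order of integration is free. By (\ref{mix}) and the lemma,
\[
\Phi_1(z,s)\equiv\int_\cH dA\;\E^{-\frac12(A,(1+iY)A)-\sum_xs_x\tau_x}\det(1+z\Rt)
=\ell(\Phi_0)\neq0 .
\]

The lemma also bounds averages in this weight. In the Gaussian weight the propagator is
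$Q^{-1}$, and the average of $\E^{i(k,A)}$ is $\E^{-\frac12(k,Q^{-1}k)}$, which has modulus at
most one for real $k$. For any invertible $Q$, the identity
$\|(1-Q)f\|^2=\|Qf\|^2+\|f\|^2-2\Re f^\dagger Qf$ shows that
\begin{equation}
\Re Q\ge\tfrac12\quad\Longleftrightarrow\quad\|Q^{-1}-1\|\le1 . \label{ball}
\end{equation}
These bounds define convex sets. Hence the averages in the weight of $\Phi_1$, and its
propagator $\cG(z,s)$, obey
\begin{equation}
|\langle\E^{i(k,A)}\rangle|\le1,\qquad\|\cG(z,s)-1\|\le1 . \label{first}
\end{equation}

The second application removes the damping. The variable at site $x$ is now the pair
$(z_x,s_x)$, in the domain $|z_x|<r$, $|s_x|<2N$, and the function is $\Phi_1$. From
(\ref{BT}), (\ref{u}) and (\ref{first}),
\[
\Bigl|\frac{\partial\ln\Phi_1}{\partial z_x}\Bigr|\le Ce\le\frac1r,\qquad
\Bigl|\frac{\partial\ln\Phi_1}{\partial s_x}\Bigr|=\tfrac12|\tr T_x\cG|\le\frac2N ,
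\]
where the first bound requires $C\eta\le1$. We now fix $\eta$ to meet all the conditions
imposed on it. At points with $|z_x|=r/2$ and $|s_x|\le N$, (a) holds with $K=21>\exp3$.
Condition (b) holds there with $\theta=\frac12$, so $h=3$. For a complex number $\zeta$, take
the measure
\[
\mu_x'=\sum_{j=1}^N\zeta^j\,\frac{dz_x}{2\pi i\,z_x^{j+1}}\bigg|_{|z_x|=r/2}
\otimes\delta_{s_x=-j}.
\]
If $|\zeta|<\zeta_0\equiv r/300$, its total variation is at most $1/149$, and (c) holds.

The determinant is a polynomial of degree at most $N$ in each $z_x$. For any such polynomial
$P$, the measure $\delta_0+\mu_x'$ turns $\E^{-s_x\tau_x}P(z_x)$ into $P(\zeta\E^{\tau_x})$.
It therefore turns $z\Rt$ into $\zeta R$. The lemma, applied to $\Phi_1$ and $f=\cG$, shows
that for $|\zeta|<\zeta_0$
\begin{equation}
Z(\zeta)\equiv\int_\cH dA\;\E^{-\frac12(A,(1+iY)A)}\det(1+\zeta R)\ne0,\qquad
\|G(\zeta)-1\|\le1 , \label{second}
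\end{equation}
where $G(\zeta)$ is the propagator in this weight. We choose $e_0=\eta/600$, so that
$\zeta_0\ge2$ for $e\le e_0$. By (\ref{R}), $Z=Z(1)\det D(0)\neq0$ and $G=G(1)$.

Finally we extract the self-energy. For a complex vector $f$ of unit length,
$\Re f^\dagger G(\zeta)f$ is harmonic in $\zeta$ and nonnegative by (\ref{second}). At
$\zeta=0$ it equals $\|(1+iY)^{-1}f\|^2>0$, so it is positive throughout the disc. Thus
$G(\zeta)$ is invertible, and its inverse is holomorphic:
\[
G(\zeta)^{-1}=1+iY+\sum_{n\ge1}\zeta^n\Gamma_n .
\]
By (\ref{ball}), the function $f^\dagger G(\zeta)^{-1}f-\frac12$ has nonnegative real part.
At $\zeta=0$ its real part is $\frac12$, \emph{whatever the size of} $Y$. Carath\'eodory's
inequality for Taylor coefficients then gives $|f^\dagger\Gamma_nf|\le\zeta_0^{-n}$. The norm
of an operator is at most twice its numerical radius, so
\[
\sum_{n\ge2}\|\Gamma_n\|\le4\zeta_0^{-2}\le Ce^2 .
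\]
The remaining coefficient follows from Gaussian integration by parts. It is minus the average
of the Hessian of $\Tr R$ in the weight with $\zeta=0$,
\[
\Gamma_1=e^2\sum_x\sum_{\om:x\to x}(\tr M_\om)\,\langle U_\om\rangle_{\zeta=0}\;
J_\om\otimes J_\om .
\]
Here $|\langle U_\om\rangle_{\zeta=0}|\le1$, and
$J_\om\otimes J_\om\le C(1+|\om|)^{14}B_x$ by (\ref{loop}). Since $\sum_xB_x=1$ and
$[M]_{14}\le C$, the Cauchy-Schwarz inequality gives $\|\Gamma_1\|\le Ce^2$. As
$\Pi=\sum_{n\ge1}\Gamma_n$, the theorem is proved.

The theorem does not cover an inserted term with a Minkowski time component $\kappa_0\neq0$,
for which $\kappa_4=i\kappa_0$. Such a term is known to cause an instability \cite{cfj,ak},
and in (\ref{Z}) the fermions cannot cure it. On the fields
$A_1+iA_2=t\,\E^{\pm ipx_3}$, $A_3=A_4=0$, with $p=2\pi/L$, the real part of the photon action
takes the two values
\[
\tfrac12t^2L^4\bigl(\hat p^2\pm\kappa_0\sin p\bigr).
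\]
One of them is negative as soon as $2\tan(\pi/L)<|\kappa_0|$, and the real part is then
negative on an open cone in $\cH$. The determinant is nonzero near $A=0$. It is also periodic
under the fields in $\cH$ whose components are multiples of $2\pi/e$. These form a lattice of
full rank, because $\cH$ is defined by equations with integer coefficients. Hence (\ref{Z})
is not absolutely convergent.

To summarize, no local gauge-covariant cutoff obeying (i) and (ii) generates the constant $c$
of Ref.~\cite{ch}, either in perturbation theory or beyond it. A nonzero value has to be
inserted by hand, with $\kappa_\mu$ proportional to $c\,b_\mu$. If $b_0=0$, every real value
gives a nonzero integral, and by (\ref{main}) that value receives no correction. If $b_0\ne0$,
only $c=0$ gives an absolutely convergent integral in large volumes. The range $|\bb|<m$ is
the natural one: for $b_0=0$ the gap closes at $|\bb|=m$, and beyond this point a further term
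appears already at one loop \cite{pv}. Our constants depend on $m$ and $b_\mu$ in lattice
units, and we make no claim about removing the cutoff at fixed charge.

\end{document}
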